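\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Random Multiaccess with Energy Harvesting:\\
A Short Proof that the Symmetric Equilibrium\\
is Unique and Globally Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Energy-harvesting sensors that share a collision channel must weigh the
utility of each packet against both the energy it consumes and the collisions
it may cause. For sensors with finite batteries and a common objective,
Michelusi and Zorzi showed that there is exactly one \emph{symmetric Nash
equilibrium} (SNE), and that it is a local maximum of the network utility over
symmetric policies. This paper gives a short, self-contained proof of that
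result, with a stronger conclusion: the SNE is the unique \emph{global}
maximum over symmetric policies. A policy is represented by the steady-state
distribution of the energy left after the transmission decision. This
distribution ranges over a simplex, on which the reward of a sensor is concave
and its transmission probability is affine. The SNE is obtained by maximizing
the network utility on the simplex, and one application of the
arithmetic-geometric mean inequality yields both uniqueness and optimality.
The structural properties of the equilibrium policy are no longer needed for
the proof, but they too are recovered, from a single first-order condition.
\end{abstract}

\section{Introduction}\label{Sec:Intro}
Energy harvesting (EH) lets a wireless sensor operate without battery
replacement, at the price of a random energy supply \cite{Ulukus}. An EH
sensor (EHS) should therefore save its energy for the most useful packets.
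When several EHSs report to a fusion center (FC) over one channel, there is a
second reason to be selective, since each transmission may destroy that of
another node.

In \cite{MZ}, which extends \cite{MZ13}, Michelusi and Zorzi study this
trade-off for $U$ identical EHSs that decide on the basis of local
information. To cope with the non-convexity of the design problem, they treat
the network utility as the common payoff of a game. Their main result
\cite[Theorems~2 and~3]{MZ} is that this game has a unique symmetric Nash
equilibrium (SNE), that the SNE is strict, that its average transmission
probability exceeds neither the EH rate nor $1/U$, and that it is locally
optimal among symmetric policies.

The proof in \cite{MZ} goes through a family of single-sensor problems,
indexed by a price $\lambda$ per transmission. Their solutions are stated to
be unique and continuous in $\lambda$, with the proofs omitted. A perturbation
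of three adjacent energy levels, called \emph{transmission transfer}, shows
that they are monotone in the energy level, and further derivative
computations bound them away from $0$ and $1$. Two monotonicity results in
$\lambda$ then give a unique equilibrium price, and a comparison of two
Hessian matrices gives local optimality.

In this paper, we replace these steps with three observations. First, the
admissible policies can be identified with a dense subset of a probability
simplex, on which the reward is concave and the transmission probability is
affine. Second, the best response over the whole simplex is unique and
admissible. Third, the equilibrium condition bounds the arithmetic mean of $U$
numbers whose product is a ratio of network utilities. The resulting proof
uses no fixed-point argument, no formula for the steady-state distribution and
no second derivative. It also shows that the SNE is globally optimal among
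symmetric policies, for every battery capacity and network size. This was left
undecided in \cite{MZ} and in the survey \cite{Ulukus}, and we are not aware
of a later proof.

The individual tools are known. Steady-state frequencies have served as
decision variables for Markov decision processes since \cite{Manne}, and
post-decision states are standard in dynamic programming \cite{Powell}. In
\cite{Balseiro}, the admission control of a single birth-death system is
turned into a convex program by means of the perspective of its reward
function \cite{Boyd}; this is the closest precedent for our change of
variables. In \cite{Emmons}, an optimal symmetric profile of a finite
symmetric common-payoff game is shown to be a Nash equilibrium, by moving all
players slightly toward a deviation; our existence step adapts this idea. The
link between maximizing a product and bounding a sum of relative changes is
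the one behind proportional fairness \cite{Kelly}. Within the EH literature,
\cite{MSZ} obtains monotone thresholds and bounds on them for one EHS, whereas
\cite{Biason} considers asymmetric and time-varying access policies, which are
outside our scope. None of these results, and no result of \cite{MZ}, is
assumed below.

Secs.~\ref{Sec:sysmo} and~\ref{Sec:optprob} recall the model and the design
problem. Sec.~\ref{Sec:analysis} introduces the change of variables and states
the theorems, numbered as in \cite{MZ}, and Sec.~\ref{Sec:concl} contains
closing remarks. The proof of the main result is completed in Appendices~A
and~B. Appendix~C, on which it does not depend, derives the structural
properties.

\section{System Model}\label{Sec:sysmo}
We use the model of \cite{MZ}, in which $U\geq1$ EHSs share a slotted channel
to the FC.

\subsection{Data acquisition and channel model}
In slot $k$, EHS $u$ obtains a packet and an observation $Y_{u,k}$ of its
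utility. It either transmits the packet ($Q_{u,k}=1$) or drops it
($Q_{u,k}=0$). If two or more EHSs transmit, all their packets are lost. A
packet sent alone with observation $y$ has expected utility $\bar V(y)$, which
accounts for fading losses. The observations are independent copies of a
random variable $Y$ that has a density with support $(0,\infty)$.
\begin{ass}\label{assu}
The function $\bar V$ is a continuous, strictly increasing bijection of
$[0,\infty)$, and $\mathbb E[\bar V(Y)]<\infty$.
\end{ass}

\subsection{Battery dynamics and energy harvesting process}
A battery holds at most $N\geq1$ energy quanta ($e_{\max}$ in \cite{MZ}), and
a transmission costs one quantum. The energy level obeys
\begin{align}\label{evol}
E_{u,k+1}=\min\{E_{u,k}-Q_{u,k}+B_{u,k},N\},
\end{align}
with $Q_{u,k}=0$ whenever $E_{u,k}=0$. The arrivals $B_{u,k}$ are i.i.d.\
Bernoulli variables with mean $\beta\in(0,1)$, independent of the
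packets.\footnote{The conditions $0<\beta<1$ and $\mathbb E[\bar V(Y)]<\infty$
are implicit in \cite{MZ}; see Prop.~3 and Appendix~D there.}
\begin{remark}
In \cite{MZ}, $\beta$ depends on a slowly varying scenario. The objective
adopted there is a weighted sum with one separately optimized term per
scenario, and the theorems concern a fixed scenario. Fixing $\beta$ therefore
loses no generality.
\end{remark}

\section{Policy Definition and Optimization Problem}\label{Sec:optprob}
The game is played with threshold policies. For $x\in(0,1]$, define
$y_{\mathrm{th}}(x)\geq0$ by $\mathbb P(Y\geq y_{\mathrm{th}}(x))=x$. An EHS
that transmits with probability $x$ does so when
$Y\geq y_{\mathrm{th}}(x)$. Let $g(x)$ be its expected utility in the absence
of collisions, with $g(0)=0$.
\begin{propos}\label{prop:g}
The function $g$ is continuous on $[0,1]$. On $(0,1]$, its derivative is
continuous and decreases strictly from $\infty$ to $0$. In particular, $g$ is
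strictly concave, $g(x)>0$ for $x>0$, and $g(x)/x\to\infty$ as $x\to0^+$.
\end{propos}
\begin{IEEEproof}
The threshold $y_{\mathrm{th}}$ is continuous and decreases strictly from
$\infty$ to $0$, and $y_{\mathrm{th}}^{-1}(Y)$ is uniform on $(0,1)$. Hence
$g(x)=\int_0^x\bar V(y_{\mathrm{th}}(s))\,\mathrm ds$, and the claims follow
from Assumption~\ref{assu}.
\end{IEEEproof}

A policy $\eta$ assigns a transmission probability $\eta(e)$ to each energy
level $e\in\{0,\dots,N\}$.
\begin{definition}
A policy is \emph{admissible}, written $\eta\in\mathcal U$, if $\eta(0)=0$,
$\eta(e)\in(0,1)$ for $0<e<N$, and $\eta(N)\in(0,1]$.
\end{definition}

For $\eta\in\mathcal U$, (\ref{evol}) is an irreducible birth-death chain. Its
steady-state distribution $\pi_\eta$ is positive, and is the only probability
vector such that, for $1\leq e\leq N$,
\begin{align}\label{balance}
\beta\pi_\eta(e-1)(1-\eta(e-1))=(1-\beta)\pi_\eta(e)\eta(e).
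\end{align}
The average collision-free reward and the average transmission probability are
\begin{align}\label{GP}
G(\eta)=\sum_{e=1}^N\pi_\eta(e)g(\eta(e)),\ \
P(\eta)=\sum_{e=1}^N\pi_\eta(e)\eta(e),
\end{align}
so that $G(\eta)>0$ and $P(\eta)<1$. Since the batteries evolve independently,
the network utility under $(\eta_1,\dots,\eta_U)$ is
\begin{align}\label{network}
\sum_{u=1}^UG(\eta_u)\prod_{i\neq u}(1-P(\eta_i)).
\end{align}

\subsection{Symmetric control policies}
If all EHSs are required to use the same policy, the design problem is
\begin{align}\label{origopt}
\max_{\eta\in\mathcal U}R(\eta),\quad
R(\eta)\triangleq UG(\eta)(1-P(\eta))^{U-1}.
\end{align}

\section{Optimization and Analysis of Threshold Policies}\label{Sec:analysis}
Consider the game in which each EHS chooses a policy in $\mathcal U$ and
receives the payoff (\ref{network}). Let
\begin{align}\label{ZL}
Z_\lambda\triangleq G-\lambda P,\qquad
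\Lambda\triangleq(U-1)\frac{G}{1-P}.
\end{align}
When one EHS uses $\eta$ and all the others use $\eta^*$, the payoff equals
$(1-P(\eta^*))^{U-1}[Z_{\Lambda(\eta^*)}(\eta)+\Lambda(\eta^*)]$. Thus
$\eta^*\in\mathcal U$ is an SNE if and only if
\begin{align}\label{SNE}
Z_{\Lambda(\eta^*)}(\eta)\leq Z_{\Lambda(\eta^*)}(\eta^*),
\quad\forall\eta\in\mathcal U.
\end{align}

We describe a policy by the steady-state distribution $q=(q_0,\dots,q_N)$ of
the residual energy $E_{u,k}-Q_{u,k}$. Let $\Delta$ be the simplex of all
probability vectors on $\{0,\dots,N\}$, and let
\begin{align*}
\Delta_+\triangleq\{q\in\Delta:q_e>0\text{ for all }e<N\}.
\end{align*}
Define the following linear functions of $q$:
\begin{align}\label{tw}
\begin{aligned}
t_0&=0,& t_e&=\beta q_{e-1}&&(e>0),\\
w_N&=q_N,& w_e&=(1-\beta)q_e&&(e<N).
\end{aligned}
\end{align}
They satisfy $\sum_e(t_e+w_e)=\sum_eq_e$. The next proposition identifies
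$t_e$ and $w_e$ as the probabilities of transmitting and of waiting at
level~$e$.
\begin{propos}\label{prop:bij}
The formula $\eta(e)=t_e/(t_e+w_e)$ defines a continuous bijection from
$\Delta_+$ onto $\mathcal U$, under which $\pi_\eta(e)=t_e+w_e$.
\end{propos}
\begin{IEEEproof}
If $q\in\Delta_+$, then $t_e>0$ for $e>0$ and $w_e>0$ for $e<N$, so $\eta$ is
admissible and depends continuously on $q$. Since
$\beta w_{e-1}=(1-\beta)t_e$, the probability vector $(t_e+w_e)_e$ solves
(\ref{balance}), and so equals $\pi_\eta$. Hence $\eta$ determines $q$,
through
\begin{align*}
q_{e-1}=\frac{\pi_\eta(e)\eta(e)}{\beta}\ \ (e>0),\quad
q_N=\pi_\eta(N)(1-\eta(N)).
\end{align*}
Conversely, given $\eta\in\mathcal U$, define $q$ by these formulas. Then
$t_e=\pi_\eta(e)\eta(e)$ and, by (\ref{balance}),
$w_e=\pi_\eta(e)(1-\eta(e))$ for all $e$. Thus $q$ lies in $\Delta_+$ and is
mapped to $\eta$.
\end{IEEEproof}

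From now on we identify $\mathcal U$ with $\Delta_+$. For $t,w\geq0$, let
\begin{align*}
\phi(t,w)\triangleq(t+w)\,g\Big(\frac{t}{t+w}\Big),\qquad
\phi(0,0)\triangleq0.
\end{align*}
Then (\ref{GP}) becomes
\begin{align}\label{GPq}
G(q)=\sum_{e=1}^N\phi(t_e,w_e),\ \
P(q)=\sum_{e=1}^Nt_e=\beta(1-q_N).
\end{align}
These formulas extend $G$ and $P$, and with them $R$, $Z_\lambda$ and
$\Lambda$, to the compact set $\Delta$. There $G\geq0$, $P$ is affine, and
$P\leq\beta<1$.
\begin{propos}\label{prop:conc}
The function $\phi$ is continuous and concave. Hence so is $G$ on $\Delta$.
Moreover, $G$ is strictly concave on $\Delta_+$.
\end{propos}
\begin{IEEEproof}
Continuity holds because $g$ is continuous and bounded. Take two nonzero pairs
$(t,w)$ and $(t',w')$. Set $s=t+w$ and $x=t/s$, and define $s',x'$ likewise.
Then
\begin{align*}
\phi(t+t',w+w')&=(s+s')\,g\Big(\frac{sx+s'x'}{s+s'}\Big)\\
&\geq sg(x)+s'g(x')\\
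&=\phi(t,w)+\phi(t',w'),
\end{align*}
strictly if $x\neq x'$. As $\phi$ is homogeneous of degree one, it is concave.
Distinct points of $\Delta_+$ give distinct policies, so for them the
inequality is strict in at least one term of $G$.
\end{IEEEproof}

Our first theorem describes the best response to a price $\lambda\geq0$. Let
$z_\lambda(x)\triangleq g(x)-\lambda x$, let $x_\lambda\in(0,1]$ be the
solution of $g'(x)=\lambda$, and let $m\triangleq\min\{x_\lambda,\beta\}$.
\begin{thm}\label{thm:struct}
For every $\lambda\geq0$, the following hold.

\noindent P1) $Z_\lambda$ has exactly one maximizer on $\Delta$. It belongs to
$\Delta_+$, and is thus an admissible policy $\eta^{(\lambda)}$.

\noindent P2) The map $\lambda\mapsto\eta^{(\lambda)}$ is continuous.

\noindent P3) $\eta_L<\eta^{(\lambda)}(1)<\dots<\eta^{(\lambda)}(N)<\eta_H$,
where $\eta_L\in(0,m)$ and $\eta_H\in[m,x_\lambda]$ are the unique solutions
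of
\begin{align*}
g(\eta_L)+(1-\eta_L)g'(\eta_L)-\lambda&=z_\lambda(m)/\beta,\\
g(\eta_H)-\eta_Hg'(\eta_H)&=z_\lambda(m).
\end{align*}
\end{thm}
\begin{IEEEproof}
Appendix~A treats P1, and Appendix~C treats P2 and P3.
\end{IEEEproof}

The next two theorems form the main result. Of Theorem~\ref{thm:struct}, they
use only P1.
\begin{thm}\label{thm:sne}
The game has exactly one SNE $\eta^*\in\mathcal U$. For every
$\eta\in\mathcal U\setminus\{\eta^*\}$,
\begin{align*}
G(\eta)-\Lambda(\eta^*)P(\eta)<G(\eta^*)-\Lambda(\eta^*)P(\eta^*).
\end{align*}
In addition, $P(\eta^*)\leq\min\{\beta,1/U\}$.
\end{thm}
\begin{thm}\label{thm:opt}
The SNE is the unique global maximizer of (\ref{origopt}), \emph{i.e.},
$R(\eta)<R(\eta^*)$ for every $\eta\in\mathcal U\setminus\{\eta^*\}$. In
particular, it is a local maximizer.
\end{thm}
\begin{IEEEproof}
Both theorems are established in Appendix~B.
\end{IEEEproof}
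\begin{remark}
The proof of Theorems~\ref{thm:sne} and~\ref{thm:opt} never differentiates
$g$. It applies to any continuous, strictly concave
$g:[0,1]\to[0,\infty)$ with $g(0)=0$ and $g(x)/x\to\infty$ as $x\to0^+$.
\end{remark}
\begin{remark}
In the numerical study of \cite{MZ}, the SNE agrees with exhaustive search for
$N=1$, and comes within 3\% of an upper bound for $N=10$.
Theorem~\ref{thm:opt} explains the first observation, and shows that the gap
in the second is due entirely to the bound.
\end{remark}

\section{Conclusions}\label{Sec:concl}
We have given an elementary proof that the EH random access game of \cite{MZ}
has a unique SNE, and have shown that this equilibrium solves the symmetric
design problem exactly. The proof represents a policy by the distribution of
the residual energy, which makes the best-response problem a concave
maximization over a simplex. The same representation yields the monotonicity
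of the best response and the bounds on its transmission probabilities.

\section*{Appendix~A: Proof of P1 of Theorem~\ref{thm:struct}}
By continuity, $Z_\lambda$ attains its maximum on $\Delta$. We claim that
every maximizer $q$ satisfies
\begin{align}\label{zeros}
q_{e-1}=0\ \Longrightarrow\ q_e=0,\qquad 1\leq e\leq N.
\end{align}
Suppose that $q_{e-1}=0<q_e$, so that $t_e=0<w_e$. Let $r$ be the vertex of
$\Delta$ with $r_{e-1}=1$, and move from $q$ to $(1-\delta)q+\delta r$. The
$e$th term of $G$ rises from $0$ to
\begin{align*}
\phi(\delta\beta,(1-\delta)w_e)=\delta\beta\,\frac{g(x_\delta)}{x_\delta},
\quad x_\delta=\frac{\delta\beta}{\delta\beta+(1-\delta)w_e}.
\end{align*}
The rest of $Z_\lambda$ is concave in $\delta\in[0,1]$, so it lies above its
chord and falls by at most $C\delta$, for a constant $C$. Since
$g(x_\delta)/x_\delta\to\infty$ as $\delta\to0^+$, a small move increases
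$Z_\lambda$. This contradiction proves (\ref{zeros}).

Now suppose that a maximizer $q$ lies outside $\Delta_+$. By (\ref{zeros}),
$q_{N-1}=q_N=0$, so the top level of the battery is unused. Shift $q$ up by
one level, to $\tilde q=(0,q_0,\dots,q_{N-1})\in\Delta$. By (\ref{tw}),
$(\tilde t_e,\tilde w_e)=(t_{e-1},w_{e-1})$ for $1\leq e\leq N$. Since
$t_0=t_N=0$ and $\phi(0,\cdot)=0$, the shift changes neither $G$ nor $P$. Thus
$\tilde q$ is a maximizer with $\tilde q_0=0$, and (\ref{zeros}) gives
$\tilde q=0$, which is impossible.

All maximizers therefore lie in the convex set $\Delta_+$. There $Z_\lambda$
is strictly concave by Prop.~\ref{prop:conc}, so the maximizer is unique.
\hfill$\blacksquare$

\section*{Appendix~B: Proof of Theorems~\ref{thm:sne} and~\ref{thm:opt}}
For $p,q\in\Delta$ with $G(p)>0$, let
\begin{align*}
a=\frac{G(q)}{G(p)}\geq0,\qquad b=\frac{1-P(q)}{1-P(p)}>0.
\end{align*}
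The definitions (\ref{origopt}) and (\ref{ZL}) give $R(q)/R(p)=ab^{U-1}$ and
\begin{align}\label{identity}
\frac{Z_{\Lambda(p)}(q)-Z_{\Lambda(p)}(p)}{G(p)}=a+(U-1)b-U.
\end{align}

\emph{Existence and strictness.} Let $q^*$ maximize the continuous function
$R$ on $\Delta$. Since $R>0$ on $\Delta_+$, we have $G(q^*)>0$. Take $p=q^*$
and any $q\in\Delta$. As $G$ is concave and $P$ is affine, for
$\delta\in[0,1]$,
\begin{align*}
1&\geq\frac{R((1-\delta)q^*+\delta q)}{R(q^*)}\\
&\geq[1+\delta(a-1)]\,[1+\delta(b-1)]^{U-1}.
\end{align*}
The last expression equals $1$ at $\delta=0$, so its derivative there,
$a+(U-1)b-U$, is at most $0$. By (\ref{identity}), $q^*$ maximizes
$Z_{\Lambda(q^*)}$ on $\Delta$. By P1, it is the only maximizer, and it is an
admissible policy $\eta^*$. Hence $\eta^*$ is an SNE and satisfies the strict
inequality of Theorem~\ref{thm:sne}.

\emph{Optimality and uniqueness.} Let $p\in\Delta_+$ be any SNE. By
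(\ref{SNE}) and P1, $p$ is the only maximizer of $Z_{\Lambda(p)}$ on $\Delta$.
For every $q\in\Delta\setminus\{p\}$, (\ref{identity}) then gives
\begin{align}\label{mean}
a+(U-1)b<U,
\end{align}
and the arithmetic-geometric mean inequality yields
\begin{align*}
\frac{R(q)}{R(p)}=ab^{U-1}\leq\Big(\frac{a+(U-1)b}{U}\Big)^U<1.
\end{align*}
So $p$ is the unique global maximizer of $R$, and $p=q^*$.

\emph{Transmission probability.} By (\ref{GPq}), $P(q^*)\leq\beta$. The idle
point $q=(0,\dots,0,1)$ has $G(q)=P(q)=0$. For this point, (\ref{mean}) reads
$(U-1)/(1-P(q^*))<U$, \emph{i.e.}, $P(q^*)<1/U$.
\hfill$\blacksquare$

\section*{Appendix~C: Proof of P2 and P3 of Theorem~\ref{thm:struct}}
Let $q^{(\lambda)}$ be the maximizer in P1. If $\lambda_n\to\lambda$, then by
continuity every limit point of $q^{(\lambda_n)}$ in the compact set $\Delta$
maximizes $Z_\lambda$, and so equals $q^{(\lambda)}$. Together with
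Prop.~\ref{prop:bij}, this proves P2.

For P3, write $z=z_\lambda$, $\eta=\eta^{(\lambda)}$ and
$\zeta=Z_\lambda(\eta)$. The tangent to $z$ at $x\in(0,1]$ takes the values
\begin{align*}
\ell_0(x)=z(x)-xz'(x),\quad \ell_1(x)=z(x)+(1-x)z'(x)
\end{align*}
at $0$ and at $1$, respectively. By strict concavity, the tangents at $x<y$
cross strictly between $x$ and $y$, and the second has the smaller slope.
Hence $\ell_0$ is strictly increasing and $\ell_1$ is strictly decreasing.
Both are continuous, $\ell_0>z(0)=0$, and $\ell_1(x)\to\infty$ as $x\to0^+$.
We set $\ell_0(0)=0$.

The equations in P3 read $\beta\ell_1(\eta_L)=z(m)$ and
$\ell_0(\eta_H)=z(m)$. Since either $m=\beta$ or $z'(m)=0$,
\begin{align*}
\beta\ell_1(m)+(1-\beta)\ell_0(m)=z(m)+(\beta-m)z'(m)=z(m).
\end{align*}
Thus $\beta\ell_1(m)<z(m)$, and the first equation has a unique solution,
which lies in $(0,m)$. The second has a unique solution, which lies in
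$[m,x_\lambda]$, because
$\ell_0(m)\leq z(m)\leq z(x_\lambda)=\ell_0(x_\lambda)$.

Next, consider the function
\begin{align*}
q\mapsto\sum_{e=1}^N[\phi(t_e,w_e)-\lambda t_e]-\zeta\sum_{e=0}^Nq_e.
\end{align*}
It is nonpositive on $\Delta$, hence on $[0,\infty)^{N+1}$ by homogeneity, and
it vanishes at $q^{(\lambda)}\in\Delta_+$. At that point, its derivative in
$q_e$ is therefore zero for $e<N$, and its right derivative in $q_N$ is at
most zero. For $t>0$, the derivatives of $\phi(t,w)-\lambda t$ in $t$ and in
$w$ are $\ell_1$ and $\ell_0$, evaluated at $t/(t+w)$. By (\ref{tw}), we get
$\ell_0(\eta(N))\leq\zeta$ and
\begin{align}\label{foc}
\beta\ell_1(\eta(e+1))+(1-\beta)\ell_0(\eta(e))=\zeta,\quad 0\leq e<N.
\end{align}
If $0<e<N$ and $\eta(e)>\eta(e-1)$, then comparing (\ref{foc}) at $e$ and at
$e-1$ gives $\ell_1(\eta(e+1))<\ell_1(\eta(e))$, so $\eta(e+1)>\eta(e)$. Since
$\eta(1)>0=\eta(0)$, the policy is strictly increasing by induction.

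Finally, $\eta$ is not constant, $\pi_\eta$ is positive, and $m$ maximizes $z$
on $[0,\beta]$. Jensen's inequality thus gives
\begin{align*}
\zeta=\sum_{e=0}^N\pi_\eta(e)z(\eta(e))<z(P(\eta))\leq z(m).
\end{align*}
Using (\ref{foc}) at $e=0$, we obtain
$\beta\ell_1(\eta(1))=\zeta<\beta\ell_1(\eta_L)$, so $\eta(1)>\eta_L$.
Likewise, $\ell_0(\eta(N))\leq\zeta<\ell_0(\eta_H)$, so $\eta(N)<\eta_H$.
\hfill$\blacksquare$

\end{document}
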